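\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Context-free orders on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an ordered counterpart of the Muller--Schupp theorem: a finitely generated group has a left order whose positive words form a context-free language if and only if it is free. We also show that $\Z$ is the only non-trivial group with a bi-order of this kind. In particular, for every bi-order on a non-abelian free group, the language of positive reduced words is not context-free.
\end{abstract}

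\section{Introduction}

A \emph{left order} on a group $G$ is a total order preserved by all left translations. It is a \emph{bi-order} if right translations preserve it as well. An order is determined by its \emph{positive cone} $P_<=\{g\in G\mid g>1\}$.

Let $X$ be a finite symmetric generating set of $G$, and let $\pi:X^*\to G$ be the evaluation map. The word problem of $G$ is the language $\pi^{-1}(1)$. Its analogue for an ordered group is the language of all positive words,
\[
L_<=\pi^{-1}(P_<).
\]
We call the order $<$ \emph{context-free} if $L_<$ is a context-free language. This does not depend on $X$.

Muller and Schupp \cite{MS}, together with Dunwoody \cite{Dun}, proved that the word problem is context-free exactly for virtually free groups. The corresponding question for $L_<$ was raised by Antol\'in, Rivas and Su in the appendix to \cite{ARS}. They showed that $L_<$ is never regular for a non-trivial group, and obtained the first restrictions in the context-free case. Examples on free groups come from the work of \v{S}uni\'c \cite{Sun1}. To our knowledge, the groups that admit a context-free order had not been determined. We determine them here.

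\begin{theorem}\label{left}
A finitely generated group admits a context-free left order if and only if it is free.
\end{theorem}

If $L_<$ is context-free, then so is the complement of the word problem. This alone is far from enough, since the left-orderable groups $\Z^n$, $\Z\wr\Z$ and Thompson's group $F$ all have a context-free co-word problem \cite{HRRT,LS}.

As in \cite{MS}, we read a parse tree as a system of chords of a loop in the Cayley graph, and we finish with Stallings' theorem on ends. For the word problem, each nonterminal represents a single group element, so the chords are short. For $L_<$, a nonterminal represents a whole set of elements, and we have no bound on the length of the chords. Instead, we let $G$ act on the ordered set $(G,<)$ and replace each nonterminal by the pointwise minimum of the maps it represents. This bounds the number of chords at each vertex. A pair of random rays then gives a loop that these chords cannot cut. The details are in Sections \ref{sec:2} and \ref{sec:3}. The group $\Z^2$ is treated separately, and we claim no novelty for that case (see \cite{ARS}).

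Theorem \ref{left} leaves the question of bi-orders on free groups. \v{S}uni\'c checked that his orders are not bi-invariant \cite[Proposition 21]{Sun2}. Hermiller and \v{S}uni\'c \cite{HS} proved that no positive cone of a non-trivial free product is represented by a regular language. For left orders on free groups their bound is sharp in the Chomsky hierarchy. For bi-orders we raise it by one level.

\begin{theorem}\label{bifree}
Let $<$ be a bi-order on the free group $F_n$, $n\geq 2$. Then the language of positive reduced words is not context-free.
\end{theorem}

The proof uses the order-preserving action of a bi-ordered group by conjugation. Such an action, on convex jumps, is used in \cite{DM,Mul}; we work with a single conjugacy class. The idea of shortening a path that descends far below its starting point and then returns is taken from \cite{HS}.

Together, the two theorems give the classification for bi-orders.

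\begin{theorem}\label{bi}
A non-trivial finitely generated group admits a context-free bi-order if and only if it is infinite cyclic.
\end{theorem}

\begin{remark}
The main part of \cite{ARS} and the paper \cite{Wang} study a weaker condition, namely that \emph{some} regular or context-free language evaluates onto $P_<$. Many non-free groups satisfy it, and our theorems make no claim about it.
\end{remark}

\section{Parse Trees}\label{sec:2}

We refer to \cite{HU} for the standard facts about context-free languages. In equations and inequalities between group elements, a word stands for its value. We write $B(R)$ for the set of elements of length at most $R$.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item The restriction of a context-free order to a finitely generated subgroup is context-free, for any finite generating set of the subgroup.
\item An order on $F_n$ is context-free if and only if its positive reduced words form a context-free language.
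\end{enumerate}
\end{lemma}

\begin{proof}
Write the generators of the subgroup as words over $X$. The positive words of the subgroup are then the preimage of $L_<$ under a monoid homomorphism. This proves the first claim.

The positive reduced words of $F_n$ are the intersection of $L_<$ with a regular language. Conversely, let $E$ be the word problem of $F_n$, which is context-free. The words with non-empty reduced form $x_1\cdots x_k$ are exactly those in $Ex_1E\cdots Ex_kE$. So $L_<$ is obtained from the positive reduced words by the context-free substitution $x\mapsto ExE$.
\end{proof}

Let $<$ be a context-free order on a non-trivial group $G$. The empty word is not positive, so $L_<$ has a grammar in Chomsky normal form. Its rules have the form $A\to BC$ or $A\to x$. Let $m$ be the number of nonterminals, and let $U_A\subset G$ be the set of values of the words derived from $A$.

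Each node in a parse tree of a word is labelled by a nonterminal and covers a factor of that word, called its \emph{yield}. The \emph{ends} of the node are the two positions between letters that bound this factor. A \emph{step} goes from a node to one of its children and \emph{drops} the other child. It moves exactly one of the two ends, and we call it a \emph{left} or a \emph{right} step accordingly. All our inequalities come from one fact: if the yield of a node labelled $A$ is replaced by another word derived from $A$, the whole word stays positive.

We use the Cayley graph with edges $\{y,xy\}$, where $y\in G$ and $x\in X$.

\begin{proposition}\label{quad}
Let $G$ be a non-trivial group with a context-free left order. There are a number $\Delta$ and a symmetric reflexive relation $\sim$ on $G$ with the following properties.
\begin{enumerate}
\item Every element is related to at most $\Delta$ elements.
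\item Let a closed path through $1$ be cut into four consecutive arcs $\alpha_1,\dots,\alpha_4$, each containing an edge. Then for $i=1$ or $i=2$, some vertex of $\alpha_i$ is related to some vertex of $\alpha_{i+2}$.
\item If $G$ is abelian, then $\sim$ is invariant under translations.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $R\geq 1$. For every nonterminal $A$ with $U_A\cap B(2R)\neq\emptyset$, set
\[
f_A(y)=\min\{uy\mid u\in U_A\cap B(2R)\},\qquad y\in G.
\]
This is a minimum of finitely many strictly increasing maps, so it is strictly increasing, and hence injective. The graph $\Gamma_R$ on $G$ with edges $\{y,f_A(y)\}$ therefore has degree at most $2m$. Write $y\sim_R y'$ if the distance between $y$ and $y'$ in $\Gamma_R$ is at most $m$. This relation has the first property with $\Delta=(2m+1)^m$. If $G$ is abelian, then each $f_A$ is a translation, so the third property holds too.

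We claim that $\sim_R$ has the second property for all closed paths contained in $B(R)$. Suppose that it fails for one of them.

Let $c$ be a word that represents the inverse of the largest negative element of $B(4R)$. Then
\begin{equation}\label{threshold}
cg>1\iff g\geq 1\qquad\text{for } g\in B(4R).
\end{equation}
Starting from $1$, go around the closed path $|c|$ times. Let $y_0=1,y_1,\dots,y_N=1$ be the vertices visited, with $y_t=x_ty_{t-1}$ and $x_t\in X$. Counting the arcs as we pass them gives integers $\sigma(t)$ such that
\[
y_t\in\alpha_{\sigma(t)},\qquad \sigma(t+1)-\sigma(t)\in\{0,1\},\qquad \sigma(N)-\sigma(0)=4|c|,
\]
where the arcs are indexed modulo $4$. By our assumption,
\begin{equation}\label{nottwo}
y_t\sim_R y_{t'}\ \Longrightarrow\ \sigma(t')-\sigma(t)\neq 2.
\end{equation}

Put $w=x_N\cdots x_1$. The word $cw$ is positive, and we fix a parse tree for it. Let \emph{position $t$} be the position that has $x_t\cdots x_1$ on its right. The part of $w$ on its right has value $y_t$, and the part of $w$ on its left has value $y_t^{-1}$.

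Consider a node inside $w$, with label $A$ and ends $t<t'$. Its yield has value $y_{t'}y_t^{-1}\in U_A\cap B(2R)$. For any $u\in U_A\cap B(2R)$, replacing the yield gives $c\,y_{t'}^{-1}uy_t>1$. By \eqref{threshold}, this means $uy_t\geq y_{t'}$. Hence
\begin{equation}\label{chord}
y_{t'}=f_A(y_t).
\end{equation}
It follows by induction that every such node satisfies
\begin{equation}\label{span}
\sigma(t')-\sigma(t)\leq 1.
\end{equation}
Indeed, this holds for single letters. If it holds for both children of a node, then the difference for the node is at most $2$. The value $2$ is excluded by \eqref{nottwo} and \eqref{chord}.

Now descend from the root to the last letter of $c$. The right end travels from position $0$ to position $N$, and each right step drops a node inside $w$. There are at most $|c|-1$ left steps. They cut the descent into at most $|c|$ runs, and in each run the left end is constant. So there is a run along which $\sigma$, evaluated at the right end, grows by at least $4$. By \eqref{span}, this run contains two right ends whose values of $\sigma$ differ by exactly $2$.

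Suppose that two nodes of this run have the same label and right ends $t$ and $t'$. Replacing the yield of the first by the yield of the second gives $c\,y_{t'}^{-1}y_t>1$, so $y_t\geq y_{t'}$ by \eqref{threshold}. By symmetry, $y_t=y_{t'}$. Thus the right ends in the run give at most $m$ different vertices $y_t$. By \eqref{chord}, consecutive ones are equal or adjacent in $\Gamma_R$. So any two of them are related by $\sim_R$. This contradicts \eqref{nottwo} and proves the claim.

Finally, fix a non-principal ultrafilter on $\N$. Put $y\sim y'$ if the set of $R$ with $y\sim_R y'$ belongs to it. The first and the third property pass to $\sim$, because $\Delta$ does not depend on $R$. A closed path lies in $B(R)$ for all large $R$ and has finitely many pairs of vertices, so the second property passes to $\sim$ as well.
\end{proof}

\section{Left Orders}\label{sec:3}

In this section we show that a one-ended group has no context-free left order. We use two results about simple random walks.

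\begin{itemize}
\item (Varopoulos; see \cite[Theorem 3.24]{Woess}.) If a Cayley graph of a finitely generated group is recurrent, then the group is finite, virtually $\Z$ or virtually $\Z^2$.
\item (T.~Lyons \cite{Lyons}.) A connected locally finite graph is transient if and only if it carries a unit flow of finite energy from any given vertex to infinity.
\end{itemize}
Here a unit flow is an antisymmetric function $\theta$ on oriented edges, whose net outflow is $1$ at the given vertex and $0$ at all the others. Its energy is $\sum\theta^2$.

\begin{lemma}\label{rays}
Let $G$ and $\sim$ be as in Proposition \ref{quad}. Assume that the Cayley graph of $G$ is transient, or that $G=\Z^2$ with its standard generators. Then there are infinite simple paths $\rho,\rho'$ starting at $1$ such that $\rho(i)\sim\rho'(j)$ for only finitely many pairs $(i,j)$.
\end{lemma}

\begin{proof}
In $\Z^2$ the relation is invariant under translations, so related vertices are at bounded distance from each other. Two opposite coordinate rays are as required.

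In the transient case we use the standard passage from flows to random paths \cite{LP}. The unit flows of finite energy from $1$ form a non-empty closed affine subspace of a Hilbert space, so one of them, $\theta$, has least energy. There is no oriented cycle along which $\theta$ is positive, since subtracting a small constant along it would lower the energy.

Let $o(y)$ be the sum of the positive values of $\theta$ on the edges leaving $y$. Then
\begin{equation}\label{flow}
o(y)=\delta_{1,y}+\sum_{\theta(y',y)>0}\theta(y',y).
\end{equation}
Start at $1$ and move from $y'$ to $y$ with probability $\theta(y',y)/o(y')$ whenever $\theta(y',y)>0$. By \eqref{flow} the path never stops, and it never repeats a vertex. Let $p(y)$ be the probability that it visits $y$. Induction on $k$, using \eqref{flow}, shows that the probability of visiting $y$ within $k$ moves is at most $o(y)$. Hence $p(y)\leq o(y)$. The degrees are bounded and the energy is finite, so $\sum_y p(y)^2<\infty$.

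For two independent copies of this path, the expected number of related pairs is
\[
\sum_{y\sim y'}p(y)p(y')\leq\frac12\sum_{y\sim y'}\left(p(y)^2+p(y')^2\right)\leq\Delta\sum_y p(y)^2<\infty.
\]
So almost every pair of paths is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{left}]
\v{S}uni\'c \cite{Sun1} constructed a left order on $F_n$ whose positive reduced words form a context-free language. This order is context-free by Lemma \ref{basic}.

For the converse, first suppose that a one-ended group $G$ has a context-free left order. If $G$ is virtually $\Z^2$, we replace it by $\Z^2$ using Lemma \ref{basic}. Otherwise its Cayley graph is transient. In both cases Lemma \ref{rays} gives paths $\rho$ and $\rho'$. Choose $n\geq1$ such that $\rho(i)\not\sim\rho'(j)$ for all $i,j\geq n$.

Let $\alpha_1$ be the arc that goes from $\rho'(n)$ back to $1$ along $\rho'$, and then to $\rho(n)$ along $\rho$. The set $Y$ of elements related to a vertex of $\alpha_1$ is finite. Since $G$ is one-ended, for a large $k>n$ there is an arc $\alpha_3$ from $\rho(k)$ to $\rho'(k)$ that avoids $Y$. Its endpoints are unrelated, and hence distinct. Let $\alpha_2$ go from $\rho(n)$ to $\rho(k)$ along $\rho$, and let $\alpha_4$ go from $\rho'(k)$ to $\rho'(n)$ along $\rho'$. Then no vertex of $\alpha_1$ is related to a vertex of $\alpha_3$, and no vertex of $\alpha_2$ is related to a vertex of $\alpha_4$. This contradicts Proposition \ref{quad}.

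Now let $G$ be any non-trivial finitely generated group with a context-free left order. It is torsion-free. By Grushko's theorem, it is a free product of finitely many non-trivial, finitely generated, freely indecomposable groups. Each factor has a context-free left order, so it has more than one end. By Stallings' theorem \cite{Sta}, a finitely generated torsion-free group with more than one end is either $\Z$ or a non-trivial free product. So every factor is $\Z$, and $G$ is free.
\end{proof}

\section{Absence of context-free bi-orders}

By Lemma \ref{basic}, Theorem \ref{bifree} reduces to showing that $F_2=\langle a,b\rangle$ has no context-free bi-order. Throughout this section we assume that $<$ is one, and we keep the notation of Section \ref{sec:2}. We may assume that $a>1$.

We are going to parse a positive commutator $ucu^{-1}c^{-1}$ in which $c$ is very small. The smallness of $c$ forces the grammar to match $u$ with $u^{-1}$. This leaves it unable to follow how conjugation by $u$ moves $c$.

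We begin by fixing constants. For a nonterminal $A$, let $k_A$ be the largest integer $k$ such that $a^k<z$ for all $z\in U_A$. If there is no largest such integer, put $k_A=0$. Set
\[
M=2^m,\qquad r=\max_A|k_A|+mM,
\]
and let $e$ be the least positive element of $B(2r)$. Then $e\leq a$, and
\begin{equation}\label{gap}
g\in B(2r),\quad g<e,\quad g^{-1}<e\qquad\Longrightarrow\qquad g=1.
\end{equation}
A least positive element of a bi-ordered group is central, so $F_2$ has none. We can therefore choose $c>1$ with $gcg^{-1}<e$ for all $g\in B(1)$. We identify $c$ with its reduced word, which has more than $2r$ letters. Finally, set
\[
C=4|c|mM,\qquad D=C+(m+1)M.
\]

For a word $u=s_n\cdots s_1$ we write $u_t=s_t\cdots s_1$ and $q_t=u_tcu_t^{-1}$, where $0\leq t\leq n$.

\begin{lemma}\label{excursion}
There are a reduced word $u=s_n\cdots s_1$ and an index $T$ with $C\leq T<n-D$ such that
\begin{enumerate}
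\item $u_C$ is a power of $a$;
\item $1<q_t<e$ for all $t$, and $q_n>c$;
\item $gq_Tg^{-1}<c$ for all $g\in B(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $F_2$ acts on the conjugacy class $\Omega$ of $c$ transitively and preserving the order. A least or a greatest element of $\Omega$ would be central, so there is neither. Given a point $q\in\Omega$, one of the letters $a^{\pm1}$ does not move $q$ up, and the other does not move it down. The same is true for $b^{\pm1}$.

Consider an infinite sequence of letters for which $q_t$ is eventually non-increasing, and in which $a^{\pm1}$ and $b^{\pm1}$ both occur infinitely often. Let $\Omega'$ be the set of $q\in\Omega$ with $q\geq q_t$ for all large $t$. If a letter $s$ occurs infinitely often, then $sq_ts^{-1}=q_{t+1}$ for infinitely many $t$, and so $s\Omega's^{-1}=\Omega'$. Thus $\Omega'$ is non-empty and invariant, which gives $\Omega'=\Omega$. Since $\Omega$ has no least element, $q_t$ eventually passes below any given point of $\Omega$. In the same way, an eventually non-decreasing sequence of this kind passes above any given point.

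Choose $s\in\{a,a^{-1}\}$ with $scs^{-1}\leq c$ and put $s_1=\dots=s_C=s$. Then $c=q_0\geq\dots\geq q_C$. After that, take letters alternately from $\{b^{\pm1}\}$ and $\{a^{\pm1}\}$, which keeps the word reduced. First choose the signs so that $q_t$ does not increase, until a time $T\geq C$ at which $q_T<g^{-1}cg$ for all $g\in B(D)$. Then choose the signs so that $q_t$ does not decrease, and stop at the first $n$ with $q_n>c$.

We have $q_t\leq c<e$ for $t<n$, and $q_n\leq s_ncs_n^{-1}<e$. The inequality $n-T>D$ follows from the third property and $q_n>c$.
\end{proof}

Let $W$ be the concatenation of the four blocks $u$, $c$, $u^{-1}$, $c^{-1}$, without any cancellation. It is a positive word, and we fix a parse tree for it. The positions \emph{in} a block include its two boundary positions.

For a prefix $x$ of $W$, put $\omega_x=x^{-1}Wx$. If $u=xu_t$, then
\begin{equation}\label{omega}
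\omega_x=q_t\cdot x^{-1}c^{-1}x<q_t<e.
\end{equation}
The prefix $x'=ucu_t^{-1}$ has value $xq_t$, so $\omega_{x'}=q_t^{-1}\omega_xq_t<q_t$. Hence $\omega<e$ at every position in $u$ or in $u^{-1}$.

Let $W=xzy$, where $z$ is the yield of a node labelled $A$. For $z'\in U_A$ we have $xz'y>1$. Conjugating by $x$ turns this into $z'z^{-1}\omega_x>1$. A further conjugation by $z$ gives the second of the inequalities
\begin{equation}\label{exchange}
z(z')^{-1}<\omega_x,\qquad (z')^{-1}z<\omega_{xz}.
\end{equation}

\begin{lemma}\label{short}
\leavevmode
\begin{enumerate}
\item A node inside $u$ or inside $u^{-1}$ covers at most $M$ letters.
\item There are no $m$ consecutive steps that all move the same end and all drop nodes inside $u$. The same holds for $u^{-1}$.
\item A node that covers no letter of the block $u$ covers at most $C$ letters.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a node inside $u$ or $u^{-1}$ covers more than $M$ letters. Descend from it, always to a longest child. The length at most halves at each step, so it takes a value in each of the intervals $(2^{j-1},2^j]$, $0\leq j\leq m$. Two of these $m+1$ nodes have the same label. Their yields $z,z'$ are reduced words of different lengths, so $g=z(z')^{-1}$ is a non-trivial element of $B(2M)\subset B(2r)$. Applying \eqref{exchange} to both nodes gives $g<e$ and $g^{-1}<e$. This contradicts \eqref{gap}.

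Suppose that there are $m$ steps as in the second claim. Two of the $m+1$ nodes involved have the same label. Their yields satisfy $z=vz'$ or $z=z'v$, where $v$ is a non-empty factor of $u$ or $u^{-1}$ of length at most $mM\leq r$. Apply \eqref{exchange} to both nodes, at the end that moves. We get $v<e$ and $v^{-1}<e$, which again contradicts \eqref{gap}.

For the third claim, call the letters of the blocks $c$ and $c^{-1}$ \emph{special}. If the node covers no special letter, then it lies inside $u^{-1}$ and the first claim applies. Otherwise, the node and those of its descendants that cover a special letter form a tree with at most $2|c|$ leaves. This tree splits into at most $4|c|$ unbranched chains, each ending at a leaf or at a branching node. Along a chain the set of special letters covered stays the same, and every step drops a node inside $u^{-1}$. These are all right steps if that set meets the block $c$, and all left steps otherwise. So each chain has at most $m-1$ steps. The number of letters is therefore at most $2|c|+4|c|(m-1)M\leq C$.
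\end{proof}

Now descend from the root to the first letter of the block $c$. Every left step drops a node inside $u$, and every right step drops at most $C$ letters. Call a node on this path \emph{inner} if its right end is a position in $u^{-1}$. Inner nodes exist because $n>C$, and they form a segment of the path. The yield of an inner node has the form
\[
z=u_icu_j^{-1}=q_i\bar z,\qquad\text{where }\bar z=u_iu_j^{-1}.
\]
A step between two inner nodes drops a word $v$ of length at most $M$. The value of $\bar z$ at the parent is obtained from its value at the child by multiplying by $v$ on the corresponding side.

There are at most $|c|$ right steps above the highest inner node, and at most $|c|$ right steps below the lowest one. By Lemma \ref{short}, the left steps in each of these two parts of the path drop at most $(|c|+1)mM\leq C$ letters in total. Also, the step out of the lowest inner node drops all the letters of $u^{-1}$ that this node covers. Hence
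\begin{equation}\label{extremes}
i\geq n-C\ \text{ at the highest inner node},\qquad i,j\leq C\ \text{ at the lowest one}.
\end{equation}

\begin{lemma}\label{label}
The element $\bar z$ of an inner node depends only on its label.
\end{lemma}

\begin{proof}
Take an inner node with label $A$. By \eqref{omega} and \eqref{exchange}, we have $q_i\bar z(z')^{-1}<q_i$ for all $z'\in U_A$. That is,
\begin{equation}\label{lower}
\bar z<z'\qquad\text{for all }z'\in U_A.
\end{equation}
Let $z'=q_{i'}\bar z'$ be the yield of another inner node with the same label. Then \eqref{lower} gives $\bar z(\bar z')^{-1}<q_{i'}<e$, and by symmetry $\bar z'\bar z^{-1}<e$. By \eqref{gap}, we get $\bar z=\bar z'$ provided that both elements lie in $B(r)$. It remains to show that they always do.

At the lowest inner node, \eqref{extremes} and Lemma \ref{excursion} give $\bar z=a^k$ for some $k$. Let $A$ be the label of this node. By \eqref{lower}, $a^k$ is smaller than every element of $U_A$. On the other hand, $a^{k+1}>q_ia^k\in U_A$, because $q_i<e\leq a$. So $k=k_A$.

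Go up through the inner nodes, recording each value of $\bar z$ when it first appears. Each step changes the length of $\bar z$ by at most $M$. So the first $m+1$ recorded values, if there are that many, lie in $B(r)$. Two of them would come from nodes with the same label, and would then be equal. Hence at most $m$ values are recorded, and all of them lie in $B(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bifree}]
Denote by $g_A$ the common value of $\bar z$ at the inner nodes labelled $A$. Let the highest inner node have label $A'$ and yield $z'$, and write $W=pz'p'$. By \eqref{extremes} we have $|p|\leq C$. Deleting the block $c$ from $W$ shows that
\[
p\,g_{A'}\,p'=uu^{-1}c^{-1}=c^{-1}.
\]

Along the inner nodes, the index $i$ goes from at least $n-C$ to at most $C$, changing by at most $M$ at each step. Since $C\leq T<n-C$, some inner node has $|i-T|\leq M$. Let $A$ be its label and $z=q_ig_A$ its yield.

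Consider the part of the path from the highest inner node to this one. While some label occurs twice on it, cut out the steps between the two occurrences. Fewer than $m$ steps remain. With the dropped words attached, they give a derivation $A'\Rightarrow^*xAy$, where $x,y$ are words over $X$ and $|x|\leq mM$. Each remaining step has the form $A_1\Rightarrow^*vA_2$ or $A_1\Rightarrow^*A_2v$. By Lemma \ref{label}, it satisfies $g_{A_1}=vg_{A_2}$ or $g_{A_1}=g_{A_2}v$ respectively. Hence $g_{A'}=xg_Ay$.

The grammar generates the word $pxzyp'$, whose value is
\[
p\,x\,q_i\,g_A\,y\,p'=p\,x\,q_i\,x^{-1}g_{A'}\,p'=(px)\,q_i\,(px)^{-1}c^{-1}.
\]
The element $q_i$ is conjugate to $q_T$ by an element of $B(M)$. So this value equals $gq_Tg^{-1}c^{-1}$ for some $g$ of length at most $C+mM+M=D$. It is negative by Lemma \ref{excursion}. This is a contradiction, because the grammar generates only positive words.
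\end{proof}

\begin{proof}[Proof of Theorem \ref{bi}]
The usual order on $\Z$ is context-free by Lemma \ref{basic}. Conversely, a group with a context-free bi-order is free by Theorem \ref{left}. Its rank is at most $1$ by Theorem \ref{bifree} and Lemma \ref{basic}.
\end{proof}

\end{document}
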